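\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation and Setup}
\numberwithin{equation}{section}

\renewcommand\P{{\mathbf P}}
\newcommand\Q{{\mathbf Q}}
\newcommand\CC{{\mathbf C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cM{{\mathcal M}}
\newcommand\cI{{\mathcal I}}
\newcommand\tC{{\widetilde C}}
\DeclareMathOperator\Gaps{Gaps}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\coker{coker}

\title{Gaps in the genera of curves on a very general hypersurface}
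\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

A projective variety $Y$ of dimension at least two contains a great many curves, and a first step toward understanding them is to list their genera.

Call a nonnegative integer a {\sl gap} of $Y$ if it is not the geometric genus of any integral curve in $Y$. We write $\Gaps(Y)$ for the set of gaps and $G(Y)$ for the largest one. A maximal run of consecutive gaps is a {\sl gap interval}. The plane has no gaps, and neither does a very general quartic surface, but a very general hypersurface $X\subset\P^r$ of large degree $d$ has many. This suggests three questions:
\begin{enumerate}
\item How large is $G(X)$?
\item How many gaps does $X$ have, and how many gap intervals?
\item Can another variety of degree $d$ have substantially larger gaps than $X$?
\end{enumerate}

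The study of these questions begins with the inequality of Clemens \cite{Cl} (see also \cite{Ein,Xu,Vo}): a curve on $X$ of degree $e$ and geometric genus $g$ satisfies
\begin{equation}\label{eq:clemens}
2g-2\ge (d-2r+1)e.
\end{equation}
For surfaces in $\P^3$ with $d\ge5$, Xu \cite{Xu} showed that the first gap interval is $[0,\frac12d(d-3)-3]$. Ciliberto, Flamini and Zaidenberg \cite{CFZ1} found the second, which for $d\ge 6$ is $[\frac12(d^2-3d+4),\,d^2-2d-9]$. Using nodal curves constructed by Chiantini and Ciliberto \cite{CC}, they also proved that there are finitely many gaps and that $G(X)=O(d^{8/3})$. They single out the size of $G(X)$ and the number of gap intervals as their main open problem, and they raise the same problem in higher dimension. In \cite[Remark 3.2]{CFZ2} they ask whether the exponent $8/3$ is sharp. Concerning question (3), it is shown in \cite{CFZ2} that every smooth variety of dimension at least two has finitely many gaps. The bound obtained there for an arbitrary smooth surface in $\P^3$ has order $d^3$.

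We show that the correct exponent is $5/2$, and we determine the leading coefficient. Neither depends on the dimension.

\begin{theorem}\label{thm:main}
Fix $r\ge3$, and let $X\subset\P^r$ be a very general hypersurface of degree $d$. As $d\to\infty$,
\[
G(X)=\tfrac12d^{5/2}+O(d^{9/4})\qquad\text{and}\qquad \#\Gaps(X)=\tfrac13d^{5/2}+O(d^{9/4}).
\]
For $r=3$ the first error term has exactly this order: for all large $d$,
\[
\tfrac1{20}\,d^{9/4}\ \le\ G(X)-\tfrac12d^{5/2}\ \le\ 6\,d^{9/4}.
\]
\end{theorem}

The upper bound requires neither generality nor smoothness, so the answer to question (3) is no.

\begin{theorem}\label{thm:universal}
There is an absolute constant $d_0$ with the following property. Every integral projective variety of dimension at least two and degree $d\ge d_0$ contains integral curves of every geometric genus
\[
g\ge\tfrac12d^{5/2}+6d^{9/4}.
\]
\end{theorem}

Almost all gaps of $X$ lie in roughly $\sqrt d$ long intervals, which are explained by \eqref{eq:clemens}. These are only a small fraction of the gap intervals.

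\begin{theorem}\label{thm:intervals}
Fix $r\ge3$. For all large $d$, a very general hypersurface of degree $d$ in $\P^r$ has at least $d^{5/4}/25$ gap intervals.
\end{theorem}

We prove these results by sorting the curves $X\cap T$, for $T$ a surface, according to the degree $n$ and the sectional genus $\pi$ of $T$. A general hypersurface of degree $d$ cuts a fixed $T$ in a curve of geometric genus
\[
g_{n,\pi}:=1+n\binom d2+d(\pi-1).
\]
As $\pi$ varies, these numbers advance in steps of $d$. The integers between two steps can be reached only by putting $T$ in special position with respect to $X$. Our main tool says how much the genus can be lowered in this way.

\begin{theorem}\label{thm:defect}
Let $X\subset\P^r$, $r\geq 3$, be a very general hypersurface of degree $d$. Let $T\not\subset X$ be an integral surface of degree $n$ and sectional genus $\pi$, and suppose that the intersection cycle $X\cdot T$ is an integral curve $C$, with multiplicity one. Then
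\[
0\ \le\ g_{n,\pi}-g(C)\ \le\ \frac2n\bigl(6\pi+(2r+1)n\bigr)^2 .
\]
\end{theorem}

The right-hand side does not involve $d$, and $T$ may have arbitrary singularities. Thus the steps cannot be filled in when $n$ and $\pi^2/n$ are small compared with $d$. In the other direction, we construct surfaces with multiple lines which fill them in as soon as $\pi^2/n$ exceeds a fixed multiple of $d$ and $\pi\geq 40n$. The transition at $\pi\approx\sqrt{nd}$ is the source of the exponents $9/4$ and $5/4$.

\begin{remark}
The proof of Theorem~\ref{thm:defect} starts from the variational method of Clemens, Ein and Voisin \cite{Cl,Ein,Vo}. We apply it on the surface $T$ as well as on the curve $C$. This makes second Chern classes and the Hodge index theorem available, much as in Reider's method \cite{Re}. The analogous problem one dimension lower, on the intersection of a very general plane curve with another plane curve, was studied by Chen \cite{Ch}.
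\end{remark}

\begin{remark}
That singular surfaces $T$ give unexpected genera was noticed in \cite[Examples 1.1 and 1.2]{CC}. Our way of adding nodes, by doubling a linear system with general base points, comes from \cite[\S1]{CFZ2}. The curves constructed in \cite{CFZ1,CFZ2} are nodal, while ours may also have points of high multiplicity.
\end{remark}

\subsection{Conventions} The ground field is $\CC$. Curves are integral and projective, and $g(C)$ is the geometric genus. The {\sl sectional genus} of an integral surface is the geometric genus of a general hyperplane section. For a surface of degree $n$ it is at most $\binom{n-1}2$.

We use two properties of a very general hypersurface: it has an equation whose coefficients are algebraically independent over $\Q$, and, if $r=3$ and $d\ge4$, its Picard group is generated by $\cO(1)$ (the Noether--Lefschetz theorem). Implied constants depend only on $r$. We put $x_+=\max(x,0)$, and we use the same letter for a divisor or a bundle and for its pullbacks.

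\section{Curves of prescribed genus}

\begin{notation}
In this section $Y\subset\P^3$ is any integral surface of degree $d\ge2$.
\begin{enumerate}
\item $\gamma$ is the sectional genus of $Y$.
\item $Y_0\to Y$ is a resolution and $H$ is the hyperplane class, so that $H^2=d$ and $K_{Y_0}\cdot H=2\gamma-2-d$.
\item $g_n:=1+d\binom n2+n(\gamma-1)$ is the arithmetic genus of the class $nH$ on $Y_0$.
\end{enumerate}
\end{notation}

\subsection{Surfaces with multiple lines}

\begin{lemma}\label{lem:position}
Let $L$ be a base point free divisor on a smooth projective surface, defining a morphism which is birational onto its image. Blow up $s\le h^0(L)-3$ general points, and let $E$ be the sum of the exceptional curves. Then $L-E$ is base point free.
\end{lemma}
\begin{proof}
The image is a nondegenerate surface of codimension $h^0(L)-3\ge s$. By the general position theorem (see \cite[Lemma 1.2]{CFZ2}), the span of $s$ general points of such a surface meets it, scheme-theoretically, in exactly those points. The morphism is an isomorphism over a neighborhood of these points.
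\end{proof}

The curves in the next proposition are cut out by surfaces with one line of high multiplicity and several double lines, which are also tangent to $Y$ at $\delta$ points.

\begin{proposition}\label{prop:construction}
Let $n>m\ge40$, and let $\varepsilon,\delta$ be integers with
\[
0\le\varepsilon<\binom{n-m+1}2,\qquad 0\le\delta\le\min\Bigl(d-1,\ \frac{nm^2}{100}-3\Bigr).
\]
Then $Y$ contains a curve of geometric genus $g_n-d\varepsilon-\delta$. It can be chosen to meet any given dense open subset of $Y$.
\end{proposition}
\begin{proof}
Write $\varepsilon=\binom k2+j$ with $0\le j<k$. Then $1\le k\le n-m$. Increasing $m$ weakens the condition on $\delta$, so we may assume $n=m+k$. Put
\[
a=\lfloor k/4\rfloor,\qquad b=\lfloor (m-7)/2\rfloor\ge 2m/5 .
\]

Projection from a point $o\notin Y$ gives a morphism $Y_0\to\P^2$ of degree $d$, which is finite and \'etale over a dense open set $U$. Fix $y_0\in U$, and let $\ell\subset\P^3$ be the corresponding line through $o$. On the blowup of $\P^2$ at $y_0$, let $h$ be the class of a line and $f$ the class of a fiber of the ruling. Then $h^0(3h+af)=4a+10\ge j+3$. By Lemma~\ref{lem:position}, imposing $j$ general points $y_1,\dots,y_j\in U$ on $|3h+af|$ gives a base point free system on the blowup of these points.

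Let $Y_1$ be the blowup of $Y_0$ at the $d(j+1)$ points above $y_0,\dots,y_j$. Let $E$ be the sum of the $d$ exceptional curves above $y_0$, and $E'$ the sum of the others. The divisors
\[
\Phi=H-E\qquad\text{and}\qquad A=3H+a\Phi-E'
\]
are pullbacks of base point free divisors, so they are base point free.

We claim that $h^0(bH+a\Phi)\ge\delta+3$. If $b\ge d$, then
\[
h^0(bH+a\Phi)\ge h^0((d-1)H)\ge\binom{d+2}3\ge d+2 .
\]
Suppose $b<d$. A form of degree $a+b$ on $\P^3$ vanishing to order $a$ along $\ell$ gives a section of $bH+a\Phi$. No nonzero form of this kind is divisible by the equation of $Y$: since $\ell\not\subset Y$, the quotient would vanish to order $a$ along $\ell$ and have degree less than $a$. Hence
\[
h^0(bH+a\Phi)\ge\sum_{i=0}^b(a+i+1)(b-i+1)=(a+1)\binom{b+2}2+\binom{b+2}3
\ge\frac{kb^2}8+\frac{b^3}6\ge\frac{nm^2}{100},
\]
and the claim holds.

Now blow up $\delta$ general points of $Y_1$, with total exceptional divisor $E''$. By Lemma~\ref{lem:position}, $B=bH+a\Phi-E''$ is base point free. Consider
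\[
L=nH-kE-2E'-2E''=2A+2B+(k-4a)\Phi+(m-6-2b)H .
\]
As $m-6-2b\ge1$, the divisor $L$ is the sum of $H$ and a base point free divisor. By Bertini's theorem a general member of $|L|$ is smooth and irreducible. It meets any given dense open set, and so maps birationally to a curve in $Y$. By adjunction its genus is $g_n-d\binom k2-dj-\delta$.
\end{proof}

\begin{corollary}\label{cor:block}
For $n\ge1$ put $m_n=\max\bigl(40,\lceil10\sqrt{(d+2)/n}\,\rceil\bigr)$. All but at most
\[
\frac d2\Bigl(d+2n-(n-m_n)_+^2\Bigr)_+
\]
of the integers in $(g_{n-1},g_n]$ are genera of curves on $Y$ meeting a given dense open set.
\end{corollary}
\begin{proof}
We have $g_n-g_{n-1}=d(n-1)+\gamma-1\le\frac d2(d+2n)$, which settles the case $n\le m_n$. If $n>m_n$, apply Proposition~\ref{prop:construction} with $m=m_n$. Every $\delta\in[0,d-1]$ is allowed, so we obtain $d\binom{n-m_n+1}2\ge\frac d2(n-m_n)^2$ consecutive genera ending at $g_n$.
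\end{proof}

\subsection{Overlapping ranges and the proof of Theorem~\ref{thm:universal}}

\begin{lemma}\label{lem:overlap}
Let $n_0=\lceil\sqrt d+11d^{1/4}\rceil$. If $d$ is large, the bound in Corollary~\ref{cor:block} is zero for every $n\ge n_0$.
\end{lemma}
\begin{proof}
For large $d$ and $n\ge n_0$ we have $m_n\le\frac{21}2d^{1/4}$. The function $(n-\frac{21}2d^{1/4})^2-2n$ is increasing for $n\ge n_0$. Its value at $n_0$ is at least $d+d^{3/4}-O(\sqrt d)$, which exceeds $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
A general linear section of dimension two is an integral surface of degree $d$. A general projection maps it birationally onto a surface $Y\subset\P^3$ of degree $d$. Curves meeting the open set over which this projection is an isomorphism lift to curves of the same geometric genus. By Lemma~\ref{lem:overlap}, every integer greater than $g_{n_0-1}$ therefore occurs. Finally, $\gamma-1\le d^2/2$ gives
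\[
g_{n_0-1}\le\tfrac12d^{5/2}+\tfrac{11}2d^{9/4}+O(d^2),
\]
with an absolute implied constant.
\end{proof}

\section{Surfaces in special position}

In this section we prove Theorem~\ref{thm:defect}.

\begin{notation}\label{not:defect}
We fix the following objects.
\begin{enumerate}
\item $X$, $T$, $C$, $n$ and $\pi$ are as in Theorem~\ref{thm:defect}. We let $F$ be an equation of $X$ with algebraically independent coefficients, and $\tC$ the normalization of $C$.
\item $g:=g(C)$ and $\delta:=g_{n,\pi}-g$.
\item $\mu:S_0\to T$ is the minimal resolution of the normalization of $T$, and $H$ is the hyperplane class. On $S_0$, and on any blowup of it, $H^2=n$ and $K\cdot H=2\pi-2-n$. Thus
\begin{equation}\label{eq:genus}
2g-2=nd^2+d\,K\cdot H-2\delta .
\end{equation}
\item Since $C$ has multiplicity one in $X\cdot T$, the surface $T$ is smooth and transverse to $X$ at a general point of $C$. So $C$ has a birational transform $C_S$ on any blowup $S$ of $S_0$. The pullback of $X$ to $S$ is the sum of $C_S$ and an effective divisor contracted by $\mu$.
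\end{enumerate}
\end{notation}

\subsection{Two lemmas on the resolution}

The first lemma bounds from below the degree of any divisor on $C_S$.

\begin{lemma}\label{lem:hodge}
We have $\delta\ge0$. If $S\to S_0$ is a sequence of point blowups and $Q$ is a divisor on $S$, then
\[
Q\cdot C_S\ \ge\ d\,Q\cdot H-\delta-\frac{(Q\cdot H)^2}n+Q^2 .
\]
\end{lemma}
\begin{proof}
Let $E_i$ be the total transforms of the exceptional curves of $S\to S_0$. Write $C_S=dH-Z-\sum m_iE_i$, where $m_i\ge0$ and $Z$ is an effective divisor on $S_0$ contracted by $\mu$. Minimality of the resolution gives $K_{S_0}\cdot Z\ge0$. Since $g\le p_a(C_S)$, adjunction and \eqref{eq:genus} give
\begin{equation}\label{eq:delta}
\delta\ \ge\ \frac{K_{S_0}\cdot Z-Z^2}2+\sum\binom{m_i}2\ \ge\ -\frac{Z^2}2+\sum\binom{m_i}2 .
\end{equation}
The intersection form on $H^\perp$ is negative definite by the Hodge index theorem, so $\delta\geq 0$.

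Write $Q\equiv\frac{Q\cdot H}nH-\Theta-\sum a_iE_i$, where the $a_i$ are integers and $\Theta\in H^\perp$ is a rational class on $S_0$. Then
\[
d\,Q\cdot H-Q\cdot C_S=-\Theta\cdot Z+\sum a_im_i,\qquad
\frac{(Q\cdot H)^2}n-Q^2=-\Theta^2+\sum a_i^2 .
\]
Negative definiteness gives $-\Theta\cdot Z\le-\frac12Z^2-\Theta^2$. For integers $a,m$ we have $am\le\binom m2+a^2$, because twice the difference is $(m-a)(m-a-1)+a(a-1)$. Add these inequalities and use \eqref{eq:delta}.
\end{proof}

The map $\mu$ may ramify along curves, for instance above a cuspidal edge of $T$. This would cause an error proportional to $d$ in our estimates. We remove the ramification by adding one coordinate of controlled degree. Put $W=\P^r\times\P^1$.

\begin{lemma}\label{lem:coordinate}
There are a sequence of point blowups $S_1\to S_0$ and a morphism $\lambda:S_1\to\P^1$ such that:
\begin{enumerate}
\item $\iota=(\mu,\lambda):S_1\to W$ is an immersion at a general point of every curve not contracted by $\mu$;
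\item the nef class $\Lambda=\lambda^*\cO(1)$ satisfies $\Lambda\cdot H\le2\pi+n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n\le2$ then $T$ is normal, and a constant $\lambda$ works. Assume $n\ge3$. Let $R_1,\dots,R_t\subset S_0$ be the curves not contracted by $\mu$ along which $\mu$ fails to be an immersion. Let $B\subset S_0$ be the preimage of a general hyperplane. It is a smooth curve of genus $\pi$. Choose $x_i\in B\cap R_i$. The image of $d\mu$ at $x_i$ is the tangent line of $\mu(R_i)$, which is transverse to the hyperplane. Hence the kernel of $d\mu$ at $x_i$ is the tangent line of $B$.

The bundle $K_{S_0}+2H$ restricts to $K_B+H$ on $B$. This has degree at least $2\pi+1$, so it is very ample. All its sections extend to $S_0$, because $H^1(K_{S_0}+H)=0$ by Kawamata--Viehweg vanishing. The ratio $\lambda$ of two general sections of $K_{S_0}+2H$ is therefore regular at each $x_i$, and $\lambda|_B$ is unramified there. So $(\mu,\lambda)$ is an immersion at each $x_i$. Let $S_1$ resolve the indeterminacy of $\lambda$. The new exceptional curves are contracted by $\mu$, and $\Lambda\cdot H\le(K_{S_0}+2H)\cdot H=2\pi-2+n$.
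\end{proof}

\subsection{First-order deformations}

Let $f:\tC\to S_1\to W$ be the composite map, and consider the normal sheaves
\[
N_f=\coker(T_\tC\to f^*T_W),\qquad N_\iota=\coker(T_{S_1}\to\iota^*T_W).
\]
There is a natural map $N_f\to N_\iota|_\tC$. Since $X$ is smooth and contains $C$, there is also an exact sequence
\[
0\to N'\to N_f\xrightarrow{\ dF\ }\cO_\tC(dH)\to0,\qquad N':=\coker(T_\tC\to f^*T_{X\times\P^1}).
\]

\begin{lemma}\label{lem:deform}
There are a finite-dimensional vector space $V$ and linear maps
\[
V\to H^0(\cO_{\P^r}(d)),\ v\mapsto F_v,\qquad \rho_f:V\to H^0(N_f),\qquad\rho_\iota:V\to H^0(N_\iota)
\]
with the following properties:
\begin{enumerate}
\item $v\mapsto F_v$ is surjective;
\item $\rho_f(v)$ maps to $\rho_\iota(v)|_\tC$, and $dF(\rho_f(v))=-F_v|_\tC$;
\item $\rho_f(V)$ generates $N_f$, and $\rho_\iota(V)$ generates $N_\iota$.
\end{enumerate}
\end{lemma}
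\begin{proof}
Let $A_0\subset\CC$ be the polynomial ring generated over $\Q$ by the coefficients of $F$. The maps $\tC\to S_1\to W$ are defined over a finitely generated $A_0$-algebra $A\subset\CC$. After inverting an element of $A$, we may assume that the models of $\tC$ and $S_1$ are smooth over $A$, that $F$ vanishes on the model of $\tC$, and that $A$ is smooth over $A_0$. Extending scalars to $\CC$ gives a family of such diagrams over a base which is smooth over the affine space $H^0(\cO_{\P^r}(d))$. The inclusion $A\subset\CC$ is a point of this base, and the fiber there is our original diagram.

Let $V_0$ be the tangent space of the base at this point, and for $v\in V_0$ let $F_v$ be the derivative of the equation along $v$. Then (1) holds. Lift $v$ locally to vector fields on the two total spaces and push these forward to $W$. Modulo vertical vector fields this gives well-defined sections $\rho_f(v)$ and $\rho_\iota(v)$, which are compatible. Differentiating the condition that the equation vanishes on the curve gives the rest of (2).

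Finally, let $V=V_0\oplus\mathfrak{gl}_{r+1}\oplus\mathfrak{gl}_2$. An element $v$ of the Lie algebra defines a vector field on $W$. Let $\rho_f(v)$ and $\rho_\iota(v)$ be its classes, and let $-F_v$ be the derivative of $F$ along $v$. Properties (1) and (2) persist, and (3) holds because $W$ is homogeneous.
\end{proof}

\begin{definition}
We let $\cM$ be the kernel of the evaluation map $V\otimes\cO_{\P^r}\to\cO_{\P^r}(d)$, $v\mapsto F_v$.
\end{definition}

\begin{lemma}[see \cite{Cl,Ein,Vo}]\label{lem:kernel}
The vector bundle $\cM(1)$ is globally generated.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:deform}(1), $\cM$ is the direct sum of a trivial bundle and the bundle whose fiber at $x$ is the space of degree $d$ forms vanishing at $x$. The latter is a quotient of $\Omega_{\P^r}(1)\otimes H^0(\cO(d-1))$, and $\Omega_{\P^r}(2)$ is globally generated.
\end{proof}

\begin{remark}
With the surface and the factor $\P^1$ omitted, these two lemmas apply to any curve of degree $e$ on $X$. They show that the normal sheaf of $\tC\to X$ is a quotient of $\cM|_\tC$. This sheaf has rank $r-2$ and degree $2g-2-(d-r-1)e$, and its twist by $\cO(1)$ has nonnegative degree. This is the usual proof of \eqref{eq:clemens}.
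\end{remark}

\subsection{Two vector bundles}

Choose a sequence of point blowups $S\to S_1$ such that the pullback of $N_\iota$ modulo torsion is a vector bundle $N$. It has rank $r-1$, and $\rho_\iota$ gives a surjection $V\otimes\cO_S\to N$. Let $\cI\subset N$ be the image of $\cM$. Under further blowups, $\cI$ is replaced by its pullback modulo torsion. So we may assume that $\cI$ is also a vector bundle.

\begin{lemma}\label{lem:c1}
We have $c_1(N)\cdot H=K_S\cdot H+(r+1)n+2\Lambda\cdot H$.
\end{lemma}
\begin{proof}
The kernel of $T_W|_S\to N$ is a bundle of rank two. The differential maps $T_S$ into it, isomorphically wherever $S\to W$ is an immersion. Let $R$ be the divisor of the determinant of this map. Then $c_1(N)=(r+1)H+2\Lambda+K_S-R$. By Lemma~\ref{lem:coordinate}(1) every component of $R$ is contracted by $\mu$, so $R\cdot H=0$.
\end{proof}

\begin{lemma}\label{lem:modification}
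There is an effective (possibly zero) divisor $D$ on $S$ and an exact sequence
\begin{equation}\label{eq:modification}
0\to\cI\to N\to\cO_D(dH)\to0 .
\end{equation}
Moreover, $c_1(\cI)\cdot C_S\le d\,c_1(N)\cdot H-2\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:deform}, the map $V\otimes\cO_\tC\to N_f$ is surjective and the preimage of $N'$ is $\cM|_\tC$. So $\cM|_\tC\to N'$ is surjective. It follows that $N'$ and $\cI|_\tC$ have the same image in $N|_\tC$. The map $N'\to N|_\tC$ is an isomorphism at a general point, because $T$ and $X$ are transverse there. Hence $\cI\to N$ is surjective at a general point of $C_S$. Thus $\cI$ has rank $r-1$, and $\cI|_\tC$ is isomorphic to $N'$ modulo its torsion. Consequently
\[
c_1(\cI)\cdot C_S\le\deg N'=2g-2+(r+1-d)nd+2\Lambda\cdot C_S .
\]
We have $\Lambda\cdot C_S\le d\,\Lambda\cdot H$, since $\Lambda$ is nef and $dH-C_S$ is effective. Substituting \eqref{eq:genus} and Lemma~\ref{lem:c1} gives the stated inequality.

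The sheaf $N/\cI$ is a quotient of $(V\otimes\cO_S)/\cM=\cO_S(dH)$, so it equals $\cO_D(dH)$ for a closed subscheme $D$. The ideal of $D$ is the zeroth Fitting ideal of $N/\cI$, which is generated by the determinant of $\cI\to N$. So $D$ is a divisor.
\end{proof}

\subsection{Chern classes and the proof of Theorem~\ref{thm:defect}}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
We saw in Lemma~\ref{lem:hodge} that $\delta\ge0$. The bundle $N(H)$ is globally generated, and so is $\cI(H)$ by Lemma~\ref{lem:kernel}. Hence the classes
\[
P=c_1(N(H))\qquad\text{and}\qquad Q=c_1(\cI(H))=P-D
\]
are nef. By Lemmas~\ref{lem:c1} and~\ref{lem:coordinate}(2),
\begin{equation}\label{eq:PH}
0\le Q\cdot H\le P\cdot H=2\pi-2+(2r-1)n+2\Lambda\cdot H\le6\pi+(2r+1)n .
\end{equation}

Since $H\cdot C_S=dH^2$, the inequality of Lemma~\ref{lem:modification} says that $Q\cdot C_S\le d\,P\cdot H-2\delta$. Comparing with Lemma~\ref{lem:hodge}, we find
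\begin{equation}\label{eq:first}
\delta\le d\,D\cdot H+\frac{(Q\cdot H)^2}n-Q^2 .
\end{equation}

It remains to bound $d\,D\cdot H$. For any divisor $L$, the sheaf $\cO_D(L)$ has $c_1=D$ and $c_2=D^2-L\cdot D$. Twist \eqref{eq:modification} by $H$ and apply the Whitney formula. This gives
\[
(d+1)\,D\cdot H=c_2(\cI(H))-c_2(N(H))+P\cdot D .
\]
A globally generated bundle on a surface satisfies $0\le c_2\le c_1^2$. (The second inequality is the first one applied to the dual of the kernel of the evaluation map.) Therefore $d\,D\cdot H\le Q^2+P\cdot D$. Also $P\cdot D=P^2-P\cdot Q\le P^2$, and $P^2\le(P\cdot H)^2/n$ by the Hodge index theorem. So \eqref{eq:first} gives
\[
\delta\le\frac{(P\cdot H)^2+(Q\cdot H)^2}n ,
\]
and the theorem follows from \eqref{eq:PH}.
\end{proof}

\section{Curves of small degree}

Let $X\subset\P^r$ be a very general hypersurface of degree $d\ge4$. If $r=3$, every curve on $X$ has the form $X\cdot T$ for an integral surface $T$, by the Noether--Lefschetz theorem. In higher dimension we need this for curves of degree up to about $d^{3/2}$, and we deduce it from \eqref{eq:clemens}. An earlier statement of this kind, for curves of degree at most $2d-2$ on threefolds, is due to Wu \cite{Wu}.

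We use Halphen's bound, proved by Gruson--Peskine and Harris \cite{GP,Ha}, in the form given in \cite[Theorem 1.1]{MS}. If an integral curve in $\P^3$ of degree $e>k(k-1)$ lies on no surface of degree less than $k$, then its arithmetic genus satisfies
\begin{equation}\label{eq:halphen}
2p_a-2\le e\Bigl(\frac ek+k-4\Bigr).
\end{equation}

\begin{lemma}\label{lem:halphen}
Let $t\ge1$ and $r\ge3$. Let $C\subset\P^r$ be a curve of degree $e>t^3+1$ with
\[
2g(C)-2>e\Bigl(\frac e{t+1}+t-3\Bigr).
\]
Then $C$ lies on an integral surface of degree at most $t$.
\end{lemma}
\begin{proof}
Since $t^3+1\ge t(t+1)$, the case $r=3$ is \eqref{eq:halphen} with $k=t+1$. Let $r\ge4$. Projection from a general point $x$ preserves the degree and geometric genus of $C$. By induction the image lies on an integral surface $T_x\subset\P^{r-1}$ of degree at most $t$. The cone $\Gamma_x$ over $T_x$ with vertex $x$ is a threefold of degree at most $t$, so it is cut out set-theoretically by forms of degree $t$.

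Let $\Xi$ be the common zero set of all forms of degree $t$ vanishing on $C$, and let $T$ be an irreducible component of $\Xi$ containing $C$. Then $T\subset\Gamma_x$ for general $x$, so projection from $x$ maps $T$ finitely into $T_x$. Thus $\dim T\le2$. If $\dim T=2$, the projection is birational on $T$, and $\deg T\le t$ as required.

Otherwise $T=C$, and no irreducible variety of larger dimension containing $C$ lies in $\Xi$. Then $C$ is an irreducible component of the intersection of $\Gamma_x$ with two general hypersurfaces of degree $t$ through $C$. B\'ezout's theorem gives $e\le t^3$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $s\ge1$ satisfy $(s+1)(s+2r)\le d$. Every curve $C\subset X$ of degree $e$ with $(s-1)d<e\le sd$ equals $X\cdot T$ for an integral surface $T$ of degree $s$.
\end{proposition}
\begin{proof}
Any curve of degree $e$ has $2g-2\le e(e-3)$. So by \eqref{eq:clemens},
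\begin{equation}\label{eq:mindeg}
\text{every curve on $X$ has degree at least $d-2r+4$.}
\end{equation}
We have $e>s^3+1$. For $s=1$ this follows from \eqref{eq:mindeg}, and for $s\ge2$ from $e>(s-1)d\ge(s^2-1)(s+6)$. Furthermore,
\[
\frac e{s+1}+s-3\le d-\frac d{s+1}+s-3<d-2r+1 .
\]
By \eqref{eq:clemens} and Lemma~\ref{lem:halphen}, $C$ lies on an integral surface $T$ of degree at most $s$. Applying \eqref{eq:mindeg} to a hyperplane section shows that $T\not\subset X$. Since $e>(s-1)d$, the degree of $T$ is exactly $s$.

Suppose $X\cdot T\ne C$. Applying \eqref{eq:mindeg} to a component of the residual cycle gives $e\le sd-(d-2r+4)$. If $s=1$, this says $e\le2r-4$, which contradicts \eqref{eq:mindeg} because $d\ge4r+2$. If $s\ge2$, we use $d-2r+4>s(s+2r)$ to get
\[
\frac es+s-4<d-2r+1 .
\]
Lemma~\ref{lem:halphen} with $t=s-1$ then puts $C$ on an integral surface of degree at most $s-1$. That surface is again not contained in $X$, so $e\le(s-1)d$, a contradiction.
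\end{proof}

\section{Locating the gaps}

\begin{notation}
For the whole of this section:
\begin{enumerate}
\item $X\subset\P^r$ is a very general hypersurface whose degree $d$ is large in terms of $r$.
\item We apply the results of Section 2 to a smooth section $Y$ of $X$ by a three-dimensional linear space. Thus $g_n=1+\frac12nd(n+d-4)$, which increases with $n$, and
\[
g_{n,\pi}=g_n-d\Bigl(\binom{n-1}2-\pi\Bigr).
\]
\item An integer $n\ge1$ is {\sl admissible} if every curve on $X$ of degree at most $(n+1)d$ has the form $X\cdot T$ with $T$ an integral surface. If $r=3$, every $n$ is admissible. For any $r$, every $n\le\sqrt d-r-2$ is admissible by Proposition~\ref{prop:lift}.
\item $\ell_n:=1+\frac12nd(d-2r+1)$. By \eqref{eq:clemens}, a curve of degree at least $nd$ has genus at least $\ell_n$. Note that $\ell_n\le g_n$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:degree}
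Let $n$ be admissible. A curve $C\subset X$ with $g_{n-1}<g(C)<\ell_{n+1}$ equals $X\cdot T$ for an integral surface $T$ of degree $n$.
\end{lemma}
\begin{proof}
The degree of $C$ is less than $(n+1)d$, so $C=X\cdot T$ with $T$ of degree $s\le n$. If $\pi$ is the sectional genus of $T$, then $g(C)\le g_{s,\pi}\le g_s$ by Theorem~\ref{thm:defect}. Hence $s=n$.
\end{proof}

\subsection{Long gaps}

\begin{proposition}\label{prop:long}
If $n$ is admissible, every integer strictly between $g_{n-1}$ and $\ell_n$, when $g_{n-1}<\ell_n$, is a gap. Moreover,
\begin{equation}\label{eq:length}
\ell_n-g_{n-1}=\frac d2\bigl(d-n^2-(2r-7)n-5\bigr).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:degree}, a curve with such a genus would have degree $nd$, and hence genus at least $\ell_n$. The formula follows by expanding the definitions.
\end{proof}

\subsection{Short gaps}

\begin{proposition}\label{prop:short}
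Let $n$ be admissible with $2\le n\le2\sqrt d$, and let $\pi\ge0$ be an integer with
\[
\frac{n^2-d}2\le\pi\le\frac{\sqrt{nd}}9 .
\]
Then $g_{n,\pi}\geq g_{n-1}$, and $g_{n,\pi}+1$ is a gap.
\end{proposition}
\begin{proof}
We have
\begin{align*}
g_{n,\pi}-g_{n-1}&=\tfrac d2\bigl(d-1+2\pi-(n-2)(n-3)\bigr)\ge0,\\
\ell_{n+1}-g_{n,\pi}&=\tfrac d2\bigl(d-2\pi-(2r-2)n-2r+3\bigr)>1 .
\end{align*}
The first inequality follows from the lower bound on $\pi$, and the second from $n,\pi=O(d^{3/4})$. Suppose that some curve on $X$ has genus $g_{n,\pi}+1$. By Lemma~\ref{lem:degree} it is $X\cdot T$ with $\deg T=n$. Write the sectional genus of $T$ as $\pi+u$, so that $u\le n^2/2$. Theorem~\ref{thm:defect} says that
\[
0\le du-1\le\frac2n\bigl(6\pi+6u+(2r+1)n\bigr)^2 .
\]
The first inequality forces $u\ge1$. Therefore
\[
\frac{6\pi+6u+(2r+1)n}{\sqrt u}\le6\pi+6\sqrt u+(2r+1)n\le\frac23\sqrt{nd}+(2r+7)n=\Bigl(\frac23+O(d^{-1/4})\Bigr)\sqrt{nd}.
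\]
It follows that $du-1\le\bigl(\frac89+O(d^{-1/4})\bigr)du$, which is false for large $d$.
\end{proof}

\subsection{Counting, and the proofs of Theorems~\ref{thm:main} and~\ref{thm:intervals}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound for $G(X)$ is Theorem~\ref{thm:universal}. Put $n_1=\lfloor\sqrt d\rfloor-r-2$. Since $d\ge(n_1+r+2)^2$, formula \eqref{eq:length} gives $\ell_{n_1}-g_{n_1-1}>1$. By Proposition~\ref{prop:long},
\[
G(X)>g_{n_1-1}=\tfrac12d^{5/2}+O(d^2).
\]

If $r=3$, take $\pi=\lfloor d^{3/4}/9\rfloor$ and $n=\lfloor\sqrt{d+2\pi}\rfloor=\sqrt d+\frac19d^{1/4}+O(1)$. This $n$ is admissible, and $n\ge\sqrt d$, so Proposition~\ref{prop:short} applies. It gives
\[
G(X)>g_{n,\pi}=\tfrac12d^{5/2}+\tfrac1{18}d^{9/4}+O(d^2),
\]
which implies the stated lower bound.

We now count the gaps. The intervals of Proposition~\ref{prop:long} are disjoint, because $\ell_n\le g_n$. Hence
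\[
\#\Gaps(X)\ge\sum_{n=1}^{n_1}\Bigl(\frac d2(d-n^2)+O(d^{3/2})\Bigr)=\tfrac13d^{5/2}+O(d^2).
\]
For the upper bound, use Corollary~\ref{cor:block}. By Lemma~\ref{lem:overlap} only the values $n\le2\sqrt d$ contribute. For these we have $(n-m_n)_+^2\ge n^2-2nm_n$ and $nm_n=O(d^{3/4})$. Since $g_0=1$,
\[
\#\Gaps(X)\le2+\sum_{1\le n\le2\sqrt d}\Bigl(\frac d2(d-n^2)_++O(d^{7/4})\Bigr)=\tfrac13d^{5/2}+O(d^{9/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Consider the pairs of integers $(n,\pi)$ with
\[
\tfrac12\sqrt d\le n\le\sqrt d-r-2,\qquad 40n\le\pi\le\tfrac19\sqrt{nd}.
\]
For each of them, $g_{n,\pi}+1$ is a gap by Proposition~\ref{prop:short}. The integer $\varepsilon=\binom{n-1}2-\pi$ is positive for large $d$. It is less than $\binom{n-39}2$, because $\binom{n-1}2-\binom{n-39}2\le38n$. So Proposition~\ref{prop:construction}, with $m=40$ and $\delta=0$, shows that $g_{n,\pi}$ is not a gap. Thus a gap interval begins at $g_{n,\pi}+1$.

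Different pairs give different intervals, since $g_{n-1}\le g_{n,\pi}<g_n$. The number of pairs is
\[
\tfrac2{27}\bigl(1-2^{-3/2}\bigr)d^{5/4}+O(d),
\]
and the coefficient exceeds $1/25$.
\end{proof}

\section{Further questions}

Our results are asymptotic, and they do not give the exact value of $G(X)$ for a given $d$. For surfaces, the next problem is to decide whether $(G(X)-\frac12d^{5/2})/d^{9/4}$ has a limit. This amounts to finding the best coefficient of $\pi^2/n$ in Theorem~\ref{thm:defect} in the relevant range, together with a matching construction. We have not tried to optimize either constant. For $r\ge4$, we have not shown that the second term has order exactly $d^{9/4}$.

The second half of question (2) is answered only by a lower bound. The proof of Theorem~\ref{thm:main} shows that $O(d^{9/4})$ gaps lie outside the long intervals, so the number of gap intervals is $O(d^{9/4})$. Is $d^{5/4}$ its true order?

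Theorem~\ref{thm:defect} also bears on the least genus of a curve of given degree.

\begin{example}
Let $r=3$ and $d\ge36n+168$. Since $\pi\le n^2/2$, we have $\frac2n(6\pi+7n)^2\le d\pi+98n$. So every curve of degree $nd$ on $X$ satisfies
\[
g\ \ge\ 1+n\binom d2-d-98n .
\]
The section of $X$ by a cone over a rational plane curve of degree $n$, defined over $\Q$, has genus $1+n\binom d2-d$. The bound is therefore sharp up to its last term. Rational scrolls of degree $n\ge2$ in $\P^3$ depend on $4n+1$ parameters. Can $98n$ be replaced by $4n+1$?
\end{example}

\end{document}
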